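\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\newcommand{\som}{\omega^{+}}
\newcommand{\id}{\mathit{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\ro}{^{\mathsf{o}}}
\newcommand{\ld}{\backslash}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Time Warps with Recursion, from Algorithms to Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Time warps, the join-preserving maps on $\omega+1$, serve as gradings in type systems for recursive stream programs. Their equational theory as a residuated lattice is decidable, but programs also call for iteration, numerical constants, and reasoning under assumptions. We locate the limit of decidability when these are added. A time warp can be iterated upwards or downwards. If residual-free terms are iterated in only one direction, equations remain decidable, even with ultimately periodic constants and one-sided assumptions. If both directions are present, then two-variable identities built only from composition and the limit of iteration are already undecidable. The same proof shows that the $\omega$-word problem for order-preserving maps on finite chains is undecidable. Finally, the quasi-equational theory of time warps is $\Pi^1_1$-complete.
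\end{abstract}

\section{Introduction}

A recursively defined stream is of little use unless each of its elements is computed after finitely many steps. One way to guarantee this is to record in types how fast data become available. Nakano's modality~\cite{Nak00} expresses a delay of one step. Guatto~\cite{Gua18} generalized it to a family of modalities $\Box_f$ graded by \emph{time warps}: maps $f$ on $\som=\omega\cup\{\omega\}$ that preserve all joins. Type checking then involves comparing gradings, and questions about programs become questions about an ordered algebra.

Under the pointwise order, the set $W$ of time warps is a complete distributive lattice with bounds $\bot$ and $\top$. It is also a monoid under composition, with unit $\id$ and residuals determined by
\[
f\le h/g\iff fg\le h\iff g\le f\ld h.
\]
Let $p$ and $s=p\ld\id$ be the predecessor and successor time warps, both of which fix $0$ and $\omega$. We call $\W=\langle W,\wedge,\vee,\circ,\ld,/,\id,p,\bot,\top\rangle$ the \emph{time warp algebra}. Van Gool, Guatto, Metcalfe, and Santschi proved that its equational theory is decidable, first without $p$~\cite{GGMS21}, and then with $p$ and further constants that are first-order definable in the order~\cite{GGMS24}.

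Three needs of a compiler lie outside these results. The first is constants that change rates, such as doubling: the language of~\cite{Gua18} uses all \emph{ultimately periodic} time warps, those satisfying $f(n+k)=f(n)+l$ for some $k\ge1$ and $l$ and all large $n$. The second is assumptions, since a polymorphic program may be correct only for gradings that grow fast enough. The third is recursion, which leads to fixed points. For example, the least solution $y$ of $g\vee fy\le y$ is $f\up g$, where
\[
f\up:=\bigvee_{k\ge0}f^k,\qquad f\dn:=\bigwedge_{k\ge 0}f^k,\qquad f^\omega:=f\up f\dn .
\]
We call these operations \emph{upward iteration}, \emph{downward iteration}, and the \emph{$\omega$-power}. For finite $n$, the value $f^\omega(n)$ is the limit of $n,f(n),f^2(n),\dots$

Our first result meets all three needs, provided that iteration and assumptions point in one direction. Call a time warp $f$ \emph{automatic} if a finite automaton, reading the binary expansions of positive integers $m$ and $n$ in parallel, decides whether $m\le f(n)$. Ultimately periodic time warps are automatic, being definable in Presburger arithmetic. We admit all automatic time warps as constants, given by their automata, and write $f\ro:=\top\ld f$ as in~\cite{GGMS21}.

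An \emph{upward term} is built from variables and constants using $\wedge,\vee,\circ,{}\ro$, and ${}\up$. An \emph{upward problem} is a quasi-equation
\[
c_1\le r_1\ \&\ \cdots\ \&\ c_k\le r_k\ \Longrightarrow\ t_1\approx t_2\qquad(k\ge0),
\]
where each $c_i$ is a constant, each $r_i$ is an upward term, and $t_1,t_2$ are built from upward terms using any operations of $\W$, including the residuals. \emph{Downward} terms and problems are defined in the same way, with ${}\dn$ in place of ${}\up$ and premises of the form $r_i\le c_i$.

\begin{theorem}\label{t:dec}
It is decidable whether a given upward or downward problem holds for all time warps.
\end{theorem}

The case with no premises, no iteration, and no further constants is the decidability of the equational theory of $\W$. Our second result shows that the two directions cannot be combined, even after discarding the lattice operations, residuals, constants, and premises.

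Let $O_n$ and $PO_n$ be the monoids of total and of partial order-preserving maps on $\{1,\dots,n\}$, and let $\mathsf O$ and $\mathsf{PO}$ be the pseudovarieties that they generate. In a finite monoid, $f^\omega$ denotes the idempotent power of $f$; in $O_n$ and $PO_n$ this is $f^n$. Extending maps by the identity embeds $O_n$ into $\langle W,\circ,{}^\omega\rangle$. An \emph{$\omega$-identity} is an equation built from variables using only composition and ${}^\omega$. The \emph{$\omega$-word problem} for a pseudovariety asks whether a given $\omega$-identity holds in all its members.

\begin{theorem}\label{t:undec}
From a two-counter machine one can compute an $\omega$-identity in two variables that fails in some $O_n$ if the machine halts, and otherwise holds in $\langle W,\circ,{}^\omega\rangle$ and in every $PO_n$. Hence the equational theory of $\langle W,\circ,{}^\omega\rangle$ is undecidable, as is the $\omega$-word problem for every pseudovariety between $\mathsf O$ and $\mathsf{PO}$.
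\end{theorem}

The pseudovarieties $\mathsf O$ and $\mathsf{PO}$ have a long history in semigroup theory~\cite{Hig95,AV98}; for instance, $\mathsf O$ has no finite basis of pseudoidentities~\cite{RV98}. We know of no earlier answer to their $\omega$-word problems. By contrast, the problem is decidable for the larger pseudovariety of all finite aperiodic monoids~\cite{McC01}, and for finite $\mathcal R$-trivial monoids~\cite{AZ07}. Undecidability is also known for the abstract logic of residuation and iteration~\cite{Kuz21}, but that result does not concern a particular algebra of maps, and it relies on residuals.

Our last result measures the cost of dropping all restrictions on premises, or on the terms to be iterated. It uses no constants beyond those of $\W$.

\begin{theorem}\label{t:pi}
The following sets are $\Pi^1_1$-complete: the set of equations with no solution in $\W$; the quasi-equational theory of $\W$; and the equational theory of $\W$ expanded with ${}\up$, even when restricted to one occurrence of ${}\up$.
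\end{theorem}

\subsection*{Overview of the proofs}

\subsubsection*{I. One-sided diagrams.}
The procedures of~\cite{GGMS21,GGMS24}, like that of Holland and McCleary for lattice-ordered groups~\cite{HM79}, describe a counterexample by a finite \emph{diagram} of values. This no longer suffices, since $f\up(1)=\omega$ says that $f(n)>n$ for \emph{every} positive integer $n$. However, an \emph{upper} bound on an upward term can still be certified by a few values. We keep only these values and make each variable as large as they permit. Infinitely many certificates may be needed, but only boundedly many of them interact at a time. Their existence is therefore expressed by a Ramsey quantifier, which is decidable over automatic structures (Sections~\ref{s:normal} and~\ref{s:bounds}).

\subsubsection*{II. From a computation to an identity.}
We encode a machine by strict inequalities between compositions of monotone maps, each required to hold on an interval. An $\omega$-power says that a map moves every point of an interval in a given direction, and two such statements express one inequality. Nested $\omega$-powers then merge all these statements into the failure of a single identity (Section~\ref{s:undec}).

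\subsubsection*{III. Tilings.}
Unrestricted premises define the maps $n\mapsto2n$ and $n\mapsto3n$, and hence a grid. They can also require an event to occur infinitely often. This yields a reduction from the recurring tiling problem (Section~\ref{s:tiling}).

\section{A normal form for counterexamples}\label{s:normal}

Let $N:=\omega\setminus\{0\}$. Every monotone map $N\to\som$ extends to exactly one time warp, so time warps may be compared on $N$. Joins in $\W$ are computed pointwise, and meets are computed pointwise on $\omega$. The time warp $\one:=\id/\top$ has constant value $1$ on $N$. For $n\in N$, the value $f\ro(n)$ is $\omega$ if $f(n)=\omega$, and $0$ otherwise.

We use the involution $f':=f\ld p$ of~\cite{GGMS24}. It reverses the order and satisfies $f''=f$, $f\ld g=(g'f)'$, $g/f=(fg')'$, and
\begin{equation}\label{e:inv}
m\le f'(n)\iff f(m)<n\qquad(m,n\in N).
\end{equation}

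\begin{lemma}\label{l:iter}
For any time warp $f$, $a\in\som$, and $n\in\omega$,
\begin{enumerate}
\item[\rm(a)] $f\up(a)$ is the least $b\ge a$ such that $f(b)\le b$;
\item[\rm(b)] $f\dn(n)$ is the greatest $m\le n$ such that $m\le f(m)$;
\item[\rm(c)] $f^\omega(n)=\lim_k f^k(n)$, and $ff^\omega=f^\omega f=f^\omega f^\omega=f^\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $a\le b$ and $f(b)\le b$, then $f^k(a)\le b$ for all $k$. The join $b$ of the $f^k(a)$ satisfies $f(b)\le b$, because $f$ preserves joins.

(b) The sequence $(f^k(n))_k$ is monotone, and its limit $\ell$ is a fixed point of $f$. If $n\le f(n)$, then $f\dn(n)=n$. Otherwise the sequence decreases, $f\dn(n)=\ell$, and every $m\le n$ with $m\le f(m)$ lies below all of its terms.

(c) In both of these cases $f\up f\dn(n)=\ell$, so $ff^\omega(n)=\ell$. If $\ell$ is finite, then so is $f(n)$, and $f^\omega(f(n))=f^\omega(\ell)=\ell$. If $\ell=\omega$, then $f(n)$ and $\ell$ are at least $n$, so $f^\omega$ maps both to $\omega$.\qed
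\end{proof}

The involution exchanges the two directions of iteration.

\begin{lemma}\label{l:dual}
Every downward problem can be effectively transformed into an equivalent upward problem.
\end{lemma}
\begin{proof}
The involution exchanges $\wedge$ and $\vee$ and, by~\eqref{e:inv}, effectively preserves automatic time warps. We claim that also
\[
(fg)'=g'(sf'\vee\one)\vee(f')\ro,\qquad (f\ro)'=f'\top,\qquad (f\dn)'=p\,(sf')\up .
\]
Let $m,n\in N$. If $k:=f'(n)$ is finite, then
\[
f(g(m))<n\iff g(m)<k+1\iff m\le g'(k+1).
\]
If $k=\omega$, then both sides of the first equation take the value $\omega$ at $n$. Both sides of the second equation take the value $\bigvee\{j\in\omega\mid f(j)<\omega\}$ at $n$. For the third, $f\dn(m)<n$ holds if, and only if, $f(k)<k$ whenever $n\le k\le m$. By~\eqref{e:inv}, this says that $k<sf'(k)$ for all such $k$, that is, $m<(sf')\up(n)$.

Hence, for a downward term $r(x_1,\dots,x_j)$, the term $r(x_1',\dots,x_j')'$ is equivalent to an upward term $\hat r$. Substituting $x'$ for each variable $x$ preserves and reflects validity. It turns $r$ into $\hat r'$, and a premise $r\le c$ into $c'\le\hat r$.\qed
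\end{proof}

Now fix an upward problem. Let $\mathfrak A$ be the structure with universe $\som$, the order relation, and the graphs of the constants in the problem. Variables ranging over $\som$ will be called \emph{time variables}. For each time variable $\kappa$ we admit a further constant $\sigma_\kappa$, denoting the time warp with value $\omega$ at arguments greater than $\kappa$ and value $0$ elsewhere. We write $\Fin(f)$ to say that $f(n)<\omega$ for all $n<\omega$.

\begin{definition}
A \emph{plain term} is built from variables and constants, including the $\sigma_\kappa$, using $\wedge,\vee,\circ$, and ${}\up$. A \emph{query} is a finite conjunction of statements of the forms $r(\kappa)=\kappa'$, $\Fin(r)$, and $c\le r$, where $r$ is a plain term and $c$ is a constant.
\end{definition}

\begin{proposition}\label{p:normal}
From an upward problem one can compute finitely many pairs $(\psi,Q)$, each consisting of a first-order formula $\psi$ over $\mathfrak A$ and a query $Q$, with the following property. The problem fails if, and only if, for one of these pairs, $\psi$ and $Q$ are satisfied by a common assignment to the variables and time variables.
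\end{proposition}
\begin{proof}
Rewrite the residuals in the conclusion $t_1\approx t_2$ using the involution. The problem fails precisely when its premises are satisfiable together with $t_1(\kappa)=\kappa_1$, $t_2(\kappa)=\kappa_2$, and $\kappa_1\ne\kappa_2$.

We first remove the operations applied outside the upward terms. A value of $f\wedge g$, $f\vee g$, or $fg$ is determined by one value of $f$ and one of $g$. By~\eqref{e:inv}, as also observed in~\cite{GGMS24}, $f'(a)=b$ holds if, and only if, one of the following does:
\begin{gather*}
a=b=0;\qquad b<\omega\text{ and }f(b)<a\le f(b+1);\\
b=\omega\text{ and }f(\omega)<a;\qquad a=b=\omega\text{ and }\Fin(f).
\end{gather*}
Moreover,
\begin{align*}
\Fin(f\wedge g)&\iff\Fin(f)\text{ or }\Fin(g),\\
\Fin(f\vee g)&\iff\Fin(f)\text{ and }\Fin(g),\\
\Fin(f')&\iff f(\omega)=\omega,\\
\Fin(fg)&\iff f(g(\omega))<\omega,\text{ or }\Fin(f)\text{ and }\Fin(g).
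\end{align*}
Only the last left-to-right implication needs comment. If $\Fin(fg)$ and $fg(\omega)=\omega$, then $g$ is not eventually constant on $N$. So $g$ is finite and unbounded on $N$, and $\Fin(f)$ follows.

Naming each value that is mentioned by a new time variable, these equivalences replace a statement about a term by a positive existential combination of formulas over $\mathfrak A$ and statements about its immediate subterms. We repeat this until only upward terms remain.

Next, consider a subterm $r\ro$ with $r$ plain. Its value is $\sigma_\kappa$ for the unique $\kappa$ such that either $\kappa<\omega$ and $r(\kappa)<\omega=r(\kappa+1)$, or $\kappa=\omega$ and $\Fin(r)$. Replace $r\ro$ by $\sigma_\kappa$ for a new time variable $\kappa$, and add this condition. Once all occurrences of ${}\ro$ have been removed, move the existential quantifiers to the front and pass to disjunctive normal form.\qed
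\end{proof}

\section{Decidability via bounds}\label{s:bounds}

A \emph{valuation} $\theta$ assigns time warps to the variables, and $\sem r_\theta$ is the resulting value of a term $r$; the values of the time variables are regarded as fixed. For a plain term $r$, this value is monotone in $\theta$. We write $|r|$ for the number of occurrences of variables in $r$.

\begin{definition}
A \emph{bound} is a triple $(x,a,b)$, where $x$ is a variable, $0<a\le\omega$, and $b<\omega$. We call $b$ its \emph{height}, and say that $\theta$ \emph{satisfies} the bound if $\theta(x)(a)\le b$.
\end{definition}

For any set $B$ of bounds, the greatest valuation satisfying $B$ is given by
\[
\theta_B(x)(n):=\bigwedge\{b\mid(x,a,b)\in B,\ n\le a\}\qquad(n\in N).
\]
We abbreviate $\sem r_{\theta_B}$ to $\sem r_B$.

\begin{lemma}\label{l:cert}
Let $r$ be a plain term, $\theta$ a valuation, and $a\in\som$. There is a set $B$ of at most $|r|$ bounds, all satisfied by $\theta$, such that every valuation $\eta$ satisfying $B$ has $\sem r_\eta(a)\le\sem r_\theta(a)$.
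\end{lemma}
\begin{proof}
We call such a set a \emph{certificate} for $(r,a)$, and construct it by induction on $r$. Let $b:=\sem r_\theta(a)$. If $a=0$, $b=\omega$, or $r$ is a constant, no bounds are needed. Otherwise, for a variable $x$ we take $(x,a,b)$.

For $r_1\wedge r_2$ and $r_1\vee r_2$, take the union of certificates for $(r_1,a)$ and $(r_2,a)$. For $r_1r_2$, take the union of certificates for $(r_2,a)$ and $(r_1,\sem{r_2}_\theta(a))$. For $r_1\up$, take a certificate for $(r_1,b)$. It guarantees $\sem{r_1}_\eta(b)\le\sem{r_1}_\theta(b)\le b$, and hence $\sem{r_1\up}_\eta(a)\le b$ by Lemma~\ref{l:iter}(a).\qed
\end{proof}

\begin{lemma}\label{l:local}
Let $B$ be a set of bounds containing only finitely many bounds of each height. For any plain term $r$ and $a\in\som$, there is $B'\subseteq B$ with at most $|r|$ elements such that $\sem r_{B'}(a)=\sem r_B(a)$.
\end{lemma}
\begin{proof}
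If $\theta_B$ satisfies a bound $(x,a_1,b_1)$, then $B$ contains a bound $(x,a_2,b_2)$ with $a_1\le a_2$ and $b_2\le b_1$. For finite $a_1$, this follows from the definition of $\theta_B$. For $a_1=\omega$, the bounds on $x$ in $B$ of height at most $b_1$ are finite in number, and for each $n\in N$ one of them has middle entry at least $n$. So one of them has middle entry $\omega$.

Apply this to each bound in a certificate for $(r,a)$ under $\theta_B$, obtaining $B'\subseteq B$. Then $\theta_{B'}$ satisfies the certificate, so $\sem r_{B'}(a)\le\sem r_B(a)$. The reverse inequality holds because $\theta_B\le\theta_{B'}$.\qed
\end{proof}

Now consider a query, with fixed values for its time variables. Since $\Fin(r)$ and $\Fin(u)$ together are equivalent to $\Fin(r\vee u)$, and $\Fin(\bot)$ is true, we may write it as
\begin{equation}\label{e:query}
r_i(a_i)=b_i\quad(1\le i\le k),\qquad\Fin(r_0),\qquad c_j\le u_j\quad(1\le j\le l).
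\end{equation}
Let $K\ge2$ be at least the total number of occurrences of variables in~\eqref{e:query}. A \emph{block} is a pair $(n,B)$, where $n\in\omega$ and $B$ is a set of at most $K$ bounds on these variables.

\begin{proposition}\label{p:blocks}
Some valuation satisfies~\eqref{e:query} if, and only if, there exist a set $B_0$ of at most $K$ bounds and an infinite set $X$ of blocks such that
\begin{enumerate}
\item[\rm(i)] $\sem{r_i}_{B_0}(a_i)\le b_i$ for $1\le i\le k$;
\item[\rm(ii)] $\sem{r_0}_{B_0\cup B}(n)<\omega$ for each $(n,B)\in X$;
\item[\rm(iii)] distinct blocks in $X$ have distinct first components and no height in common;
\item[\rm(iv)] if $B$ consists of $B_0$ and the bounds of any $K$ distinct blocks in $X$, then $\sem{r_i}_B(a_i)\ge b_i$ for $1\le i\le k$ and $c_j\le\sem{u_j}_B$ for $1\le j\le l$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $\theta$ satisfies~\eqref{e:query}. Put certificates for $(r_1,a_1),\dots,(r_k,a_k)$ into $B_0$, so that (i) holds. For each $n\in\omega$, list the bounds of a certificate for $(r_0,n)$. Restricting to an infinite set of values of $n$, we may assume that the lists have the same length and the same variable in each position. We may also assume that, in each position, the height is either constant or strictly increasing in $n$.

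Consider a position with variable $x$ and constant height $b$, and let $a$ be the join of the middle entries occurring there. Since $\theta(x)$ preserves joins, $\theta$ satisfies $(x,a,b)$, and this bound implies all bounds in that position. We add it to $B_0$ and delete the position from the lists. In the end, $B_0$ has at most $K$ elements, and the shortened lists form blocks satisfying (ii). The remaining heights tend to infinity, so a further infinite restriction gives (iii). Finally, $\theta$ satisfies every bound used. Hence $\theta\le\theta_B$ for each set $B$ in (iv), and (iv) follows by monotonicity.

Conversely, let $B^*$ consist of $B_0$ and the bounds of all blocks in $X$. We show that $\theta_{B^*}$ satisfies~\eqref{e:query}. By (i), $\sem{r_i}_{B^*}(a_i)\le b_i$. By (ii) and (iii), $\sem{r_0}_{B^*}$ is finite at infinitely many finite arguments, and hence at all of them.

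By (iii), Lemma~\ref{l:local} applies to $B^*$. So for any term $r$ in~\eqref{e:query} and any $a\in\som$, we have $\sem r_{B^*}(a)=\sem r_{B'}(a)$ for some $B'\subseteq B^*$ with at most $K$ elements. This set is contained in a set $B$ as in (iv), giving $\sem r_{B^*}(a)\ge\sem r_B(a)$. The required lower bounds now follow from (iv).\qed
\end{proof}

Recall that a structure is \emph{automatic} if its elements are coded by a regular set of words and its relations are accepted by finite automata reading their arguments in parallel. The \emph{Ramsey quantifier} of arity $K$, applied to a formula $\varphi(z_1,\dots,z_K)$, asserts the existence of an infinite set in which all $K$-tuples of distinct elements satisfy $\varphi$. We use the following result of Rubin~\cite{Rub08}; see also Kuske and Lohrey~\cite{KL10}. \emph{Given an automatic structure and a sentence of first-order logic with Ramsey quantifiers, it is decidable whether the structure satisfies the sentence.} The $z_i$ may be tuples of a fixed length, because such tuples again form an automatic structure.

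\begin{proof}[of Theorem~\ref{t:dec}]
By Lemma~\ref{l:dual} and Proposition~\ref{p:normal}, it suffices to decide whether a formula $\psi$ over $\mathfrak A$ and a query are jointly satisfiable. The structure $\mathfrak A$ is effectively automatic. Code a set of boundedly many bounds by a tuple of elements of $\som$, using triples with last entry $\omega$ as padding.

For each plain term $r$, the relation $\sem r_B(a)=b$ is effectively first-order definable in $\mathfrak A$ from $a$, $b$, the code of $B$, and the time variables. This follows by induction on $r$, using the definition of $\theta_B$ for variables and Lemma~\ref{l:iter}(a) for ${}\up$. Conditions (i)--(iv) therefore amount to one first-order condition on all $K$-tuples of distinct blocks in $X$. By Proposition~\ref{p:blocks}, joint satisfiability is expressed by existential quantifiers for the time variables and $B_0$, followed by the conjunction of $\psi$ and a formula with one Ramsey quantifier.\qed
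\end{proof}

\section{Undecidability via inequalities}\label{s:undec}

We begin with a version of Conway's arithmetical encoding of counter machines~\cite{Con72}, proved in Appendix~\ref{a:collatz}.

\begin{lemma}\label{l:collatz}
From a two-counter machine one can compute integers $M\ge1$, $n_0\ge0$, and $a_r\ge1$, $b_r\ge0$ for $0\le r<M$, such that the machine halts if, and only if, $n_0$ has a finite orbit under the map $\chi\colon\omega\to\omega$ given by $\chi(Mj+r):=a_rj+b_r$.
\end{lemma}

Fix these data. We describe the orbit using function symbols $z,e,f_r,\bar f_r$ and point symbols $\alpha,\gamma,\beta$. Informally, $z^n(\alpha)$ represents $n$, the maps $f_r$ and $\bar f_r$ perform and undo the $r$th branch of $\chi$, and $q\le e(q)$ marks $q$ as lying on the orbit. The idea of checking a step by performing and undoing monotone arithmetic also appears in work of Schmitz and Zetzsche~\cite{SZ19}.

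\begin{definition}
The system $\mathcal S$ consists, for $0\le r<M$, of the \emph{comparisons}
\begin{align}
&\alpha<\gamma,\qquad\gamma<\beta,\qquad f_r(\gamma)<\beta,\label{c1}\\
&z^{n_0}(\alpha)<\gamma,\qquad z^{n_0}(\alpha)<ez^{n_0}(\alpha),\label{c2}\\
&z^{b_r}(\alpha)<f_rz^r(\alpha),\qquad z^r(\alpha)<\bar f_rz^{b_r}(\alpha),\label{c3}
\end{align}
and the \emph{rules}
\begin{align}
&\id<z&&\text{on }[\alpha,\beta],\label{r1}\\
&z^{a_r}f_r<f_rz^M,\qquad z^M\bar f_r<\bar f_rz^{a_r}&&\text{on }[\alpha,\beta],\label{r2}\\
&f_re\bar f_r<e&&\text{on }[\alpha,\beta],\label{r3}\\
&e<\id&&\text{on }[\gamma,\beta].\label{r4}
\end{align}
A \emph{solution} in a chain interprets the function symbols as monotone maps and the point symbols as points, so that all comparisons hold and each rule holds strictly at every point of its interval.
\end{definition}

\begin{lemma}\label{l:sound}
If $\mathcal S$ has a solution in which $[\alpha,\beta]$ is finite, then the machine halts.
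\end{lemma}
\begin{proof}
Let $\alpha_n:=z^n(\alpha)$. This sequence is non-decreasing, since $\alpha<z(\alpha)$. Induction on $j$, with~\eqref{c3} as the base case and~\eqref{r2} as the step, shows for $n=Mj+r$ that
\[
\alpha_n\le\beta\ \Rightarrow\ f_r(\alpha_n)\ge\alpha_{\chi(n)},\qquad
\alpha_{\chi(n)}\le\beta\ \Rightarrow\ \bar f_r(\alpha_{\chi(n)})\ge\alpha_n .
\]
We claim that every $n$ in the orbit satisfies $\alpha_n<\gamma$ and $\alpha_n\le e(\alpha_n)$. For $n_0$, this follows from~\eqref{c2}. Assume it for $n=Mj+r$, and let $m:=\chi(n)$. Then $\alpha_m\le f_r(\alpha_n)\le f_r(\gamma)<\beta$. So~\eqref{r3} gives
\[
e(\alpha_m)>f_re\bar f_r(\alpha_m)\ge f_re(\alpha_n)\ge f_r(\alpha_n)\ge\alpha_m,
\]
and $\alpha_m<\gamma$ follows from~\eqref{r4}.

If the orbit were infinite, all the $\alpha_n$ would lie below $\gamma$. By~\eqref{r1}, they would form a strictly increasing sequence in the finite interval $[\alpha,\beta]$.\qed
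\end{proof}

For the converse, it is convenient to work first over the reals, where the maps can be made invertible. The following lemma is proved in Appendix~\ref{a:real}.

\begin{lemma}\label{l:real}
If the machine halts, then $\mathcal S$ has a solution consisting of increasing homeomorphisms of $\mathbb R$.
\end{lemma}

Let $\mathcal S^\omega$ be obtained from $\mathcal S$ by replacing each rule `$u<v$ on $[P,Q]$' with the two comparisons
\begin{equation}\label{e:omega}
(hu)^\omega(Q)<P,\qquad Q<(hv)^\omega(P),
\end{equation}
where $h$ is a new function symbol for each rule.

\begin{proposition}\label{p:omega}
If the machine halts, then $\mathcal S^\omega$ has a solution in a finite chain. Conversely, the machine halts if $\mathcal S^\omega$ has a solution in a finite chain, or a solution by time warps in $\som$ with either its usual or its reversed order.
\end{proposition}
\begin{proof}
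Take the real solution from Lemma~\ref{l:real}. For each rule, $u^{-1}v(q)-q$ has a positive minimum on $[P,Q]$. So, for $h(q):=u^{-1}(q)-\varepsilon$ with $\varepsilon>0$ small,
\begin{equation}\label{e:between}
hu(q)<q<hv(q)
\end{equation}
holds on a compact neighbourhood of $[P,Q]$.

Let $C_L:=\{i/L\mid i\in\mathbb Z,\ |i|\le L^2\}$. Round all points and function values down to $C_L$, sending values below $-L$ to $-L$. This gives monotone maps on $C_L$. On any bounded set, the error in a fixed composition tends uniformly to $0$ as $L\to\infty$. So, for large $L$, the comparisons of $\mathcal S$ hold in $C_L$, and~\eqref{e:between} holds at all points of the rounded interval $[P,Q]$. The orbit of $P$ under $hv$ then increases until it passes $Q$, and the orbit of $Q$ under $hu$ decreases until it passes $P$. This proves~\eqref{e:omega}.

For the converse, consider a solution of $\mathcal S^\omega$ and a rule of $\mathcal S$. We have $P<Q$ by~\eqref{c1}, so by~\eqref{e:omega} neither $P$ nor $Q$ is an endpoint of the chain. In each of the chains under consideration, it follows that $[P,Q]$ is finite and that the $\omega$-powers in~\eqref{e:omega} are limits of orbits.

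If $hv(q)\le q$ for some $q\in[P,Q]$, then the orbit of $P$ under $hv$ stays at or below $q$, contradicting~\eqref{e:omega}. Similarly, $hu(q)\ge q$ is impossible. So~\eqref{e:between} holds on $[P,Q]$, and $u(q)<v(q)$ follows because $h$ is monotone and the order is total. We therefore have a solution of $\mathcal S$, and Lemma~\ref{l:sound} applies.\qed
\end{proof}

It remains to express a conjunction of comparisons without referring to the order. We use nested $\omega$-powers, a familiar device in finite semigroup theory. Define
\[
\Gamma(w_1):=w_1^\omega,\qquad\Gamma(w_1,\dots,w_{i+1}):=g\,(w_{i+1}g)^\omega,\quad\text{where }g=\Gamma(w_1,\dots,w_i).
\]

\begin{lemma}\label{l:gamma}
In $\langle W,\circ,{}^\omega\rangle$ and in each $PO_n$, the term $G=\Gamma(w_1,\dots,w_k)$ satisfies $GG=G$ and $Gw_iG=G$ for $1\le i\le k$.
\end{lemma}
\begin{proof}
We use only the laws $ff^\omega=f^\omega f=f^\omega f^\omega=f^\omega$, which also settle the case $k=1$. Let $G=g(wg)^\omega$, where $g=\Gamma(w_1,\dots,w_{k-1})$ and $w=w_k$. By induction, $g$ is idempotent, so $(wg)^\omega g=(wg)^\omega wgg=(wg)^\omega$. Hence $gG=Gg=G$ and $GG=G$. Also $GwG=g(wg)^\omega(wg)(wg)^\omega=G$. For $i<k$, we obtain $Gw_iG=G(gw_ig)G=GgG=G$.\qed
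\end{proof}

\begin{proof}[of Theorem~\ref{t:undec}]
List the comparisons of $\mathcal S^\omega$ as $u_i(P_i)<v_i(Q_i)$ for $1\le i\le k$. Regard both the function symbols and the point symbols as variables, and take further variables $\pi_1,\dots,\pi_k,\xi,\zeta$. Define
\begin{align*}
\lambda_i&:=\pi_iu_iP_i,& G&:=\Gamma(\mu_1,\dots,\mu_k),\\
\mu_i&:=\pi_iv_iQ_i,& F&:=\Gamma(\xi G\lambda_1G,\dots,\xi G\lambda_kG),
\end{align*}
and $H:=F(\zeta F\xi GF)^\omega$. Consider the $\omega$-identity
\begin{equation}\label{e:main}
F\xi GH\approx H.
\end{equation}

Suppose first that~\eqref{e:main} fails at a point $c$, in $W$ or in some $O_n$. Let $q:=H(c)$ and $\varphi:=F\xi G$. Then $F(q)=q$ and $\varphi(q)\ne q$. Reversing the order of the chain if necessary, we may assume that $q<\varphi(q)$. By Lemma~\ref{l:gamma},
\begin{align*}
\varphi\lambda_iG(q)&=F(\xi G\lambda_iG)F(q)=q,\\
\varphi\mu_iG(q)&=F\xi(G\mu_iG)(q)=\varphi(q).
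\end{align*}
Since $\varphi\pi_i$ is monotone, $u_i(P_iG(q))<v_i(Q_iG(q))$ for every $i$. Interpreting each point symbol $P$ as $PG(q)$ therefore solves $\mathcal S^\omega$, and the machine halts by Proposition~\ref{p:omega}.

Suppose next that~\eqref{e:main} fails in $PO_n$. Since $H=F\zeta(F\xi GH)$, its two sides have the same domain. So they take different defined values at some point. Each partial order-preserving map extends to a total one, and defined values of terms are preserved because $\omega$-powers are $n$th powers in both monoids. Hence~\eqref{e:main} fails in $O_n$, and again the machine halts.

Now suppose that the machine halts. Take a solution of $\mathcal S^\omega$ in a finite chain $C$, choose $o\in C$, and adjoin a new least element $0$ and a new greatest element $1$ to obtain a chain $D$. All variables other than $\xi$ and $\zeta$ will fix $0$ and $1$. On $C$, the function symbols act as in the solution, and each point symbol acts as the corresponding constant map. The map $\pi_i$ sends $q\in C$ to $o$ if $q\ge v_i(Q_i)$ in the solution, and to $0$ otherwise. The map $\xi$ sends $0$ to $o$ and all other points to $1$, and $\zeta$ is constant with value $o$.

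These maps are monotone, with $\mu_i(o)=o$ and $\lambda_i(o)=0$. As a product of the $\mu_i$, the map $G$ fixes $0$, $o$, and $1$. Each $\xi G\lambda_iG$ fixes $o$ and $1$, and so does $F$. Hence $H(o)=o$, while $F\xi GH(o)=1$, and~\eqref{e:main} fails on $D$.

Finally, we reduce to two variables $x$ and $y$. Enumerate the variables of~\eqref{e:main} as $w_1,\dots,w_m$, and substitute $y^jxyx^{2j+1}$ for $w_j$. Substitution preserves validity. To see that the failure on $D$ is also preserved, order $\{0,\dots,2m+1\}\times D$ lexicographically and adjoin new endpoints, fixed by $x$ and $y$. Define
\begin{align*}
x(i,q)&:=(i+1,q)&&(i\le2m),\\
y(2j,q)&:=(2j-2,q),\qquad y(2j+1,q):=(2j-1,w_j(q))&&(1\le j\le m).
\end{align*}
The remaining points are sent by $x$ to the greatest element and by $y$ to the least element. Both maps are monotone, and $y^jxyx^{2j+1}(0,q)=(0,w_j(q))$. So the new identity fails on $\{0\}\times D$.\qed
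\end{proof}

\section{Arbitrary premises}\label{s:tiling}

Given a finite set $T$, relations $R_2,R_3\subseteq T^2$, and $\tau_0\in T$, a \emph{tiling} is a map $\tau\colon\omega^2\to T$ such that $(\tau(i,j),\tau(i+1,j))\in R_2$ and $(\tau(i,j),\tau(i,j+1))\in R_3$ for all $i,j$. It is \emph{recurring} if $\tau(i,0)=\tau_0$ for infinitely many $i$. The existence of a tiling is undecidable~\cite{Ber66}, and the existence of a recurring tiling is $\Sigma^1_1$-complete~\cite{Har85}. We use the standard coding of $(i,j)$ by $2^i3^j$.

\begin{proof}[of Theorem~\ref{t:pi}]
All three sets are $\Pi^1_1$, since the relation $m\le\sem t_\theta(n)$ is arithmetical in $\theta$, uniformly in $t$. For hardness, we construct finitely many equations that have a common solution exactly when a recurring tiling exists.

For $k\in\{2,3\}$, the equations $d_k\one\approx s^{k-1}\one$ and $d_ks\approx s^kd_k$ have the unique solution $d_k(n)=kn$. Let $\bar d_k:=d_k\ld\id$, and for any time warp $e$ put
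\[
S(e):=\{n\in N\mid n\le e(n)\}.
\]
Then $n\in S(\bar d_ked_k)$ if, and only if, $kn\in S(e)$. With further variables $u$, $v$, and $e_\tau$ for $\tau\in T$, we add
\begin{align}
&\id\le\bigvee_{(\tau,\rho)\in R_k}(e_\tau\wedge\bar d_ke_\rho d_k)\qquad(k=2,3),\label{t1}\\
&e_\tau\wedge e_\rho\le p\qquad(\tau\ne\rho),\label{t2}\\
&vsd_2\le d_2,\qquad\bar d_2vd_2\wedge\id\le v,\label{t3}\\
&u\le\id,\qquad\top\le u\top,\qquad u\le(v\wedge e_{\tau_0})u.\label{t4}
\end{align}
In any solution, \eqref{t1} and~\eqref{t2} say that the sets $S(e_\tau)$ partition $N$, and that the labels of $n$ and $kn$ are related by $R_k$. The labels of the numbers $2^i3^j$ therefore form a tiling. By~\eqref{t3}, $S(v)$ contains no odd number greater than $1$, and contains $n$ whenever it contains $2n$. So it consists of powers of $2$. By~\eqref{t4}, $u$ takes infinitely many values in $N$, all belonging to $S(v)\cap S(e_{\tau_0})$. Hence the tiling is recurring.

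Conversely, given a recurring tiling, label each $2^i3^jm$ with $m$ coprime to $6$ by $\tau(i,j)$. For $S\subseteq N$, let $e_S$ map $n\in N$ to $n$ if $n\in S$, and to $n-1$ otherwise. Interpret $e_\tau$ and $v$ as $e_S$, where $S$ is respectively the set of numbers labelled $\tau$ and the set of powers of $2$. Let $u(n)$ be the greatest power of $2$ that is at most $n$ and labelled $\tau_0$, or $0$ if there is none. This satisfies~\eqref{t1}--\eqref{t4}.

Since $t_1\le t_2$ is equivalent to $\id\le t_1\ld t_2$, the whole system is equivalent to a single equation $\id\le h$. This equation has no solution precisely when the quasi-equation $\id\le h\Rightarrow\id\approx\bot$ holds, which proves the first two claims.

For the third, put $g:=s(h\wedge\id)$. For $n\in N$, we have $g(n)>n$ if, and only if, $n\le h(n)$. By Lemma~\ref{l:iter}(a), a valuation satisfies $\id\le h$ if, and only if, $g\up(1)=\omega$. So the equation $(g\up\one)\ro\approx\bot$ holds precisely when $\id\le h$ has no solution.\qed
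\end{proof}

If $d_k$ and $\bar d_k$ are taken as constants, then~\eqref{t1} and~\eqref{t2} alone are solvable exactly when a tiling exists. These are premises of the forms $c\le r$ and $r\le c$, respectively. So the two kinds of premises in Theorem~\ref{t:dec} cannot be mixed either, even without iteration.

\subsubsection*{Concluding remark.}
A compiler can decide inequalities between gradings that involve residuals, periodic constants, and fixed points, as long as the fixed points and the assumptions are oriented consistently. It cannot solve arbitrary constraints on gradings, and no recursively enumerable proof system is sound and complete for reasoning from them. Two questions remain open here. We have made no attempt to bound the complexity of the procedure in Theorem~\ref{t:dec}. Also, while the $\omega$-word problems for $\mathsf O$ and $\mathsf{PO}$ are $\Pi^0_1$-complete, since finite counterexamples can be enumerated, we have shown only that the equational theory of $\langle W,\circ,{}^\omega\rangle$ is $\Pi^0_1$-hard. It belongs to $\Pi^1_1$, and its exact degree is unknown to us.

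\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{l:collatz}}\label{a:collatz}

A two-counter machine has states $0,\dots,m-1$ and starts in state $0$ with both counters zero. Each state either halts, increments a counter and jumps, or branches on whether a counter is zero, decrementing it if not. Halting is undecidable for these machines~\cite{Min67}.

Code the configuration with state $q$ and counters $c_1,c_2$, reached after $t$ steps, by $m\nu+q$, where $\nu=2^{c_1}3^{c_2}5^t$. Let $n_0:=m$ and $M:=6m$. Write a residue as $r=m\rho+q$ with $0\le\rho<6$ and $0\le q<m$. A code of the form $Mj+r$ has state $q$ and $\nu=6j+\rho$, so $r$ determines which counters are zero.

If $q$ is a halting state, put $a_r:=M$ and $b_r:=r$, so that $\chi$ fixes the code. Otherwise, $r$ determines the next state $q'$ and the factor $\lambda\in\{5,10,15,5/2,5/3\}$ by which $\nu$ is multiplied. Put $a_r:=M\lambda$ and $b_r:=m\lambda\rho+q'$. These are integers, since $5/2$ is used only for even $\rho$, and $5/3$ only when $3$ divides $\rho$. Then $\chi$ maps each code to the next. The exponent of $5$ increases at every step, so the orbit of $n_0$ is finite exactly when the machine halts.\qed

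\subsection{Proof of Lemma~\ref{l:real}}\label{a:real}

Let $Z$ be the finite orbit of $n_0$. For a fixed $r$ and $j\in\mathbb Z$, write $x_j:=a_rj+b_r$ and $y_j:=Mj+r$. Define continuous non-decreasing maps on $\mathbb R$ by the following values and linear interpolation in between:
\begin{align*}
F_r&:=x_j\ \text{ on }[y_j,\,y_{j+1}-\tfrac14],&
E&:=n+\tfrac14\ \text{ on }[n-\tfrac14,\,n]\quad(n\in Z),\\
\bar F_r&:=y_j\ \text{ on }[x_j,\,x_{j+1}-\tfrac14],&
E&:=n-\tfrac12\ \text{ on }[n-\tfrac14,\,n]\quad(n\in\mathbb Z\setminus Z).
\end{align*}
Let $z(q):=q+1$, $\alpha:=0$, and $\gamma:=1+\max Z$, and choose $\beta$ greater than $\gamma$ and all $F_r(\gamma)$. With $F_r,\bar F_r,E$ in place of $f_r,\bar f_r,e$, conditions \eqref{c1}, \eqref{c2}, \eqref{r1}, and~\eqref{r4} hold. Conditions \eqref{c3} and~\eqref{r2} hold with equality in place of $<$.

To check~\eqref{r3}, let $q\in\mathbb R$ and choose $j$ with $x_j-\frac14<q\le x_{j+1}-\frac14$. Then $\bar F_r(q)\le y_j$ and $E(q)\ge E(x_j-\frac14)$. If $y_j\in Z$, then also $x_j=\chi(y_j)\in Z$, and
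\[
F_rE\bar F_r(q)\le F_r(y_j+\tfrac14)=x_j<x_j+\tfrac14\le E(q).
\]
If $y_j\notin Z$, then
\[
F_rE\bar F_r(q)\le F_r(y_j-\tfrac12)=x_{j-1}<x_j-\tfrac12\le E(q).
\]

Finally, obtain $f_r,\bar f_r,e$ from $F_r,\bar F_r,E$ by adding the function $q\mapsto\varepsilon(q+1)$, where $\varepsilon>0$. These maps are increasing homeomorphisms of $\mathbb R$. The equalities in~\eqref{c3} become the required strict inequalities because $r,b_r\ge0$. Those in~\eqref{r2} become strict with margins $\varepsilon M$ and $\varepsilon a_r$. All other conditions are strict inequalities between continuous functions on compact sets, and so persist for sufficiently small $\varepsilon$.\qed

\end{document}
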